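\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage{enumerate}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\kb}{\overline{k}}
\newcommand{\Mot}{\mathscr{M}^1(k)[1/p]}
\newcommand{\bPic}{\mathbf{Pic}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short construction of Albanese and Picard 1-motives]
{A Short Construction of the Albanese and Picard 1-Motives in Positive Characteristic}
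\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mannisto proved that the $\ell$-adic cohomology of a $d$-dimensional variety in characteristic $p$, with or without compact supports, comes functorially from a 1-motive in degrees $1$ and $2d-1$. We give a short proof which needs no stacks, no simplicial Picard schemes and no pushforward of Picard varieties. All four 1-motives come from a single construction in degree one, carried out on an alteration with finitely many points glued together. In degree $2d-1$ the original theorem holds over an algebraically closed field and up to isogeny. The present argument works over every perfect field and with $\Zl$-coefficients.
\end{abstract}

\maketitle

\section{Introduction}

\begin{pg}
Throughout, $k$ is a perfect field of characteristic $p>0$, and a \emph{variety} is a separated $k$-scheme of finite type. Following Deligne \cite[\S 10]{hodge3}, a \emph{1-motive} is a homomorphism $[L\to G]$ from a lattice with Galois action to a semi-abelian variety. It has a Tate module $T_\ell$ for every prime $\ell\neq p$. We write $\Mot$ for the category of 1-motives with $p$ inverted in the Hom-groups.

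Deligne's conjectures \cite[10.4.1]{hodge3} lead one to expect that $H^1$ and $H^{2d-1}$ of a $d$-dimensional variety are realizations of 1-motives, called its Picard and Albanese 1-motives.
\end{pg}

\begin{pg}
In characteristic zero these were constructed by Barbieri-Viale and Srinivas \cite{albpic}. In characteristic $p$, the Picard 1-motive was obtained from simplicial Picard schemes by Ramachandran \cite{ram} and by Andreatta and Barbieri-Viale \cite{crys}. Mannisto \cite[Thm.~1.9]{man} added compact supports and treated degree $2d-1$, the latter for $k=\kb$ and up to isogeny. His substitute for a resolution of singularities is a smooth Deligne--Mumford stack, for which he develops the necessary theory of divisors and cycle classes. Barbieri-Viale and Kahn \cite{BVK} have a much more general theory of Albanese and Picard complexes, founded on Voevodsky's motives.

Our purpose is to prove Mannisto's theorem by simpler means. It comes out in the following stronger form.
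\end{pg}

\begin{thm}\label{main}
There are contravariant functors $M^1$ and $M^1_c$ from varieties to $\Mot$, with natural Galois-equivariant isomorphisms
\[
T_\ell M^1_{(c)}(X)\cong H^1_{(c)}(X_{\kb},\Zl(1))\qquad(\ell\neq p).
\]
For each $d$ there are contravariant functors $M^{2d-1}$ and $M^{2d-1}_c$ from varieties of dimension at most $d$ to $\Mot$, with natural Galois-equivariant isomorphisms
\[
T_\ell M^{2d-1}_{(c)}(X)\cong H^{2d-1}_{(c)}(X_{\kb},\Zl(d))/\mathrm{torsion}\qquad(\ell\neq p).
\]
\end{thm}

As in \cite{man}, the functors with subscript $c$ are defined on proper morphisms, and the other two on all morphisms. Taking $k=\kb$ and tensoring with $\mathbb{Q}$ in the second half gives \cite[Thm.~1.9]{man}. The full statement is \cite[Conj.~1.4]{man} with $p$ inverted.

\subsection{Description of the 1-motives}
Let $P$ be a proper variety, $j:U\hookrightarrow P$ an open subset and $D\subset P$ a closed subset. In Section 3 we construct a 1-motive $M^1(P,U,D)$ realizing
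\[
H^1_c(P-D,Rj_*\Zl(1)).
\]
The case $D\subset U$ is the subject of \cite[\S 6]{man}. Allowing $D$ to meet $P-U$ costs one paragraph, and it leaves us free to shrink $U$. If $P$ is smooth along $P-U$, the 1-motive has the familiar shape $[\Div^0\to\Pic^0]$. In general we alter $P$ and glue finitely many points. The gluing makes descent for $H^1$ left exact, so $M^1(P,U,D)$ is the kernel of a map between two 1-motives of the familiar shape.

In Section 4 we take for $U$ a smooth open subset of $X$. The dual of $H^{2d-1}_{(c)}(X)$ is then the kernel of a residue map on one of the groups above. For functoriality we shrink $U$ until the given morphism is finite over it. On a normal closure, its trace becomes a sum of pullbacks. This replaces the pushforward of relative Picard varieties constructed in \cite[Prop.~8.13]{man}.

\subsection{Sources}
The 1-motive $[\Div^0\to\Pic^0]$ and the Kummer-theoretic computation of its Tate module go back to \cite[10.3]{hodge3} and \cite[\S 2]{albpic}. The use of residues and Cartier duality in degree $2d-1$ comes from \cite{albpic} and \cite[\S\S 7--8]{man}. We also follow \cite{man} in comparing choices by means of their realizations. Rigidifying descent data at finitely many points is in the spirit of the van Kampen theorem of \cite[IX, \S 5]{SGA1}. Writing a trace as a sum of conjugates is the device by which Suslin and Voevodsky define transfers on qfh-sheaves \cite[\S 5]{SV}.

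No result of \cite{man} is used. Besides Nagata compactification and the standard formalism of \'etale cohomology, we rely on classical theorems which are stated where they are needed.

\subsection{Conventions}
Cohomology, connected components, cycles and line bundles are taken after base change to $\kb$, unless we say otherwise, and carry their Galois action. Closed subsets have the reduced structure. The integer $n$ is always prime to $p$. Our $\ell$-adic groups are inverse limits of finite groups, so exact sequences pass to the limit.

A compactification $X\subset P$ is understood to be dense. Given $f:X'\to X$ and compactifications $P'$ and $P$, the \emph{graph closure} is the closure of $X'$ in $P'\times P$. It is a compactification of $X'$ mapping to both. If $f$ is proper and extends to $\overline f:P'\to P$, then $\overline f^{-1}(X)=X'$, because $X'$ is dense and closed in $\overline f^{-1}(X)$.

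\section{Review of 1-motives}

\begin{pg}
Let $C=[L\xrightarrow{u}G]$ be a complex of abelian groups in degrees $-1,0$, with $L$ free. Put
\[
T_{\Z/n}C=H^{-1}(C\otimes^{\mathbf L}\Z/n)=
\frac{\{(a,x)\in L\times G: u(a)=nx\}}{\{(na,u(a)):a\in L\}}
\]
and $T_\ell C=\varprojlim T_{\Z/\ell^r}C$. For a 1-motive $M=[L\to G]$ one applies this to $\kb$-points. Then $T_\ell M$ is free of finite rank, $T_\ell M/\ell=T_{\Z/\ell}M$, and there is a natural exact sequence
\begin{equation}\label{tate}
0\to T_\ell G\to T_\ell M\to L\otimes\Zl\to0 .
\end{equation}
Cartier duality is a contravariant functor $M\mapsto M^\vee$ with a natural isomorphism $T_\ell M^\vee\cong\Hom(T_\ell M,\Zl(1))$. See \cite[10.1--10.2]{hodge3} for these facts.

A \emph{system} is a family $(H_\ell)_{\ell\ne p}$ of $\Zl$-modules with Galois action. Maps and kernels of systems are taken one prime at a time. We write $TM$ for the system $(T_\ell M)$.
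\end{pg}

The next lemma is standard (compare \cite[App.~C]{BVK}), but it is quickly proved.

\begin{lem}\label{linear}
Let $f:M\to M'$ be a morphism in $\Mot$.
\begin{enumerate}[(a)]
\item If $Tf=0$, then $f=0$.
\item There is a morphism $K\to M$ identifying $TK$ with $\ker Tf$.
\item If $Tf$ is bijective, then $f$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Write $M=[L\xrightarrow{u}G]$ and $M'=[L'\xrightarrow{u'}G']$. After multiplication by a power of $p$, the morphism $f$ is a map of complexes $(f_L,f_G)$.

(a) Use \eqref{tate} and the Zariski density of the $\ell$-power torsion in $G$.

(b) Let $G_0=(\ker f_G)^0_{red}$, $L_0=\ker f_L\cap u^{-1}(G_0)$ and $K=[L_0\to G_0]$. If $a\in L$ and $(\ell a,u(a))\in L_0\times G_0$, then $a\in L_0$. So $T_\ell K\to T_\ell M$ is injective modulo $\ell$, and identifies $T_\ell K$ with a direct summand contained in $\ker T_\ell f$. As $L_0$ has finite index in $\ker f_L$, the sequence \eqref{tate} gives
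\[
\rk\ker T_\ell f\le \rk T_\ell G_0+\rk L_0=\rk T_\ell K .
\]
Hence $T_\ell K=\ker T_\ell f$.

(c) Here $K=0$, so $f_L$ is injective. By \eqref{tate}, $f_L\otimes\Zl$ and then $T_\ell f_G$ are bijective for all $\ell\neq p$. Thus $f_L$ has finite cokernel of $p$-power order, and $f_G$ is an isogeny of $p$-power degree. Choose $g_L$ and $g_G$ whose composites with $f_L$ and $f_G$, in either order, are $p^r$. The map $ug_L-g_Gu'$ vanishes on $f_L(L)\supset p^rL'$. So $(p^rg_L,p^rg_G)$ is a map of complexes, and it is inverse to $f$ up to the factor $p^{2r}$.
\end{proof}

\begin{defn}
A \emph{model} of a system $H$ is a 1-motive $M$ together with an isomorphism $TM\cong H$. A map between systems with models is \emph{motivic} if it comes from a morphism in $\Mot$.
\end{defn}

Sums and composites of motivic maps are motivic. By \ref{linear}(a), the morphism inducing a motivic map is unique. So, to lift a functor from systems to $\Mot$, it suffices to choose a model for each value and to check that each induced map is motivic. Compatibility with composition is then automatic.

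\begin{cor}\label{cancel}
\begin{enumerate}[(a)]
\item The kernel of a motivic map has a model for which its inclusion is motivic.
\item \emph{(Cancellation.)} Let $H\xrightarrow{\alpha}H'\xrightarrow{\beta}H''$ be maps of systems with models. If $\beta$ is injective, and $\beta$ and $\beta\alpha$ are motivic, then $\alpha$ is motivic. In particular, the inverse of a motivic bijection is motivic.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) restates \ref{linear}(b). For (b), the graph of $\alpha$ is the kernel of $(\beta\alpha,-\beta):H\oplus H'\to H''$. It therefore has a model for which both projections are motivic. The first projection has a motivic inverse by \ref{linear}(c).
\end{proof}

\section{Construction of $M^1(P,U,D)$}

\begin{pg}\label{triples}
A \emph{triple} $\tau=(P,U,D)$ consists of a proper variety $P$, an open subset $j:U\hookrightarrow P$ and a closed subset $D\subset P$. A morphism $\tau'\to\tau$ is a map $f:P'\to P$ with $f(U')\subset U$ and $f(D')\subset D$. We put
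\[
H^i(\tau)=H^i(P,D;Rj_*\Zl(1))=H^i_c(P-D,Rj_*\Zl(1)),
\]
and define $H^i(\tau,\mu_n)$ in the same way. These groups are contravariant in $\tau$. If $D\subset U$ they are the relative cohomology groups of $(U,D)$. If $D=P-U$ they are the compactly supported cohomology groups of $U$.

Suppose that $D'=f^{-1}(D)$, and let $g:U'\to U$ be the restriction of $f$. Since $f$ is proper,
\begin{equation}\label{push}
H^i(\tau')=H^i_c(P-D,Rj_*Rg_*\Zl(1)),
\end{equation}
and $f^*$ is induced by $\Zl\to Rg_*\Zl$.
\end{pg}

\begin{pg}\label{good}
Call $\tau$ \emph{good} if $P$ is reduced, $U$ is dense, and $P$ is smooth at every point of $P-U$. Assume this for the moment.

Let $\Pic(P,D)$ be the group of isomorphism classes of line bundles on $P$ trivialized on $D$. Let $\bPic_{P,D}$ be the fppf sheaf associated with $S\mapsto\Pic(P\times S,D\times S)$. There is an exact sequence
\[
R_P\to R_D\to\bPic_{P,D}\to\bPic_P\to\bPic_D ,
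\]
where $R_P$ and $R_D$ are the sheaves of global units on $P$ and $D$. These are tori, as $P$ and $D$ are proper and geometrically reduced. The Picard functor of a proper $k$-scheme is a group scheme locally of finite type \cite[8.2, Thm.~3]{BLR}, with finitely generated group of components \cite[XIII, 5.1]{SGA6}. Both properties pass to the kernel of the last arrow. They then pass to $\bPic_{P,D}$, which is a torsor over that kernel under a torus.

The group of $\kb$-points of $\bPic_{P,D}$ is $\Pic(P,D)$, and we write $\Pic^0(P,D)$ for the points of the identity component. Let $G(\tau)$ be the quotient of $\bPic^{0,red}_{P,D}$ by its unipotent radical. It is semi-abelian by Chevalley's theorem \cite[9.2, Thms.~1--2]{BLR}.

Let $\Div(\tau)$ be the lattice of divisors on $P$ whose support is disjoint from $U\cup D$. Such a divisor $A$ lies in the smooth locus and has a class $[A]=(\mathcal O(A),1|_D)\in\Pic(P,D)$. Let $\Div^0(\tau)$ be the subgroup of those $A$ with $[A]\in\Pic^0(P,D)$. The class map is Galois-equivariant, so we obtain a 1-motive over $k$,
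\[
M(\tau)=[\Div^0(\tau)\to G(\tau)].
\]
Pullback of line bundles and Cartier divisors makes it a contravariant functor on good triples.
\end{pg}

\begin{prop}\label{kummer}
For good triples there is a natural isomorphism $TM(\tau)\cong H^1(\tau)$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to $D\subset U$.} The Leray spectral sequence gives
\begin{multline*}
0\to H^1_c(P-D,j_*\mu_n)\to H^1(\tau,\mu_n)\\
\to H^0_c(P-D,R^1j_*\mu_n)\to H^2_c(P-D,j_*\mu_n).
\end{multline*}
The strict local rings of $P$ along $P-U$ are regular, hence factorial. So $j_*\mu_n=\mu_n$, and Kummer theory gives $R^1j_*\mu_n=\bigoplus_\eta\eta_*(\Z/n)$, where $\eta$ runs over the codimension-one points of $P$ outside $U$. A nonzero section of $\eta_*(\Z/n)$ over $P-D$ has support $\overline{\{\eta\}}-D$, which is proper exactly when $\overline{\{\eta\}}$ misses $D$. The third term of the sequence is therefore $\Div(\tau)/n$.

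Let $W$ be the union of the prime divisors in $\Div(\tau)$, and let $\tau^+=(P,P-W,D)$. This is a good triple, it depends functorially on $\tau$, and $\Div(\tau^+)=\Div(\tau)$. Thus $M(\tau^+)=M(\tau)$, and $H^1(\tau^+)\cong H^1(\tau)$ by the five lemma. We may therefore assume that $U=P-W\supset D$.

\emph{Step 2: Kummer theory.} Now $H^1(\tau,\mu_n)$ classifies $\mu_n$-torsors on $U$ trivialized on $D$. Equivalently, it classifies data $(\mathscr L,\sigma,\alpha)$, where $\mathscr L$ is a line bundle on $U$, $\sigma$ is a generator of $\mathscr L|_D$, and $\alpha$ is a generator of $\mathscr L^{\otimes n}$ with $\alpha|_D=\sigma^{\otimes n}$. Put $C=[\Div(\tau)\to\Pic(P,D)]$. We define a homomorphism
\begin{equation}\label{kum}
T_{\Z/n}C\to H^1(\tau,\mu_n).
\end{equation}
Given $A$ and $x=(\mathscr L,\sigma)$ with $[A]=nx$, there is a rational section $\alpha$ of $\mathscr L^{\otimes n}$ with divisor $A$ and with $\alpha|_D=\sigma^{\otimes n}$. We send $(A,x)$ to $(\mathscr L|_U,\sigma,\alpha)$. The section $\alpha$ is unique up to $\ker(\mathcal O^*(P)\to\mathcal O^*(D))$. This group is a product of copies of $\kb^*$, hence $n$-divisible, so the class does not depend on $\alpha$.

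The class is trivial if and only if $\mathscr L|_U$ has a generator $s$ with $s^{\otimes n}=\alpha$ and $s|_D=\sigma$. In that case $(A,x)=(nA',[A'])$ with $A'=\operatorname{div}s$, and conversely every such pair gives the trivial class. So \eqref{kum} is well defined and injective. It is also surjective: as $P$ is smooth along $W$, every line bundle on $U$ extends to $P$, and we can then take $A=\operatorname{div}\alpha$. The construction commutes with pullback and with the Galois action.

\emph{Step 3: the limit.} Let $C^0=[\Div^0(\tau)\to\Pic^0(P,D)]$. The complex $C/C^0$ has injective differential and finitely generated cokernel $\Gamma$. This gives an exact sequence $0\to T_\ell C^0\to T_\ell C\to T_\ell\Gamma=0$. Finally $T_\ell C^0=T_\ell M(\tau)$, because a unipotent group is killed by a power of $p$.
\end{proof}

From now on the $H^1$ of a good triple carries this model.

\subsection{Covers}\label{covers}
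Let $\tau=(P,U,D)$ be any triple. Choose
\begin{enumerate}
\item a map $\pi:Q\to P$ with $Q$ smooth and projective, such that $V=\pi^{-1}(U)$ is dense in $Q$ and maps onto $U$;
\item a finite closed subset $F\subset V$ such that $F\times_UF\times_UF$ meets every connected component of $V\times_UV\times_UV$.
\end{enumerate}
By de Jong's theorem \cite[4.1]{dejong}, every integral proper variety over $k$ receives a generically finite surjection from a smooth projective one. Applying this to the irreducible components of the closure of $U$ gives (1). For (2), pick a closed point in each component and take its three projections. Any larger $F$ also satisfies (2).

Let $S=\pi(F)$, and let $Q_0=Q\amalg_FS$ be obtained by gluing $F$ to $S$. Its functions are the functions on $Q$ whose restriction to $F$ comes from $S$. Since $Q$ is projective, this pushout is a scheme, and $Q\to Q_0$ is a finite surjection which is an isomorphism away from $S$ \cite[5.4, 5.6]{ferrand}. Thus $Q_0$ is a reduced proper variety over $P$, smooth outside $S$. Let $V_0$ and $D_0$ be the preimages of $U$ and $D$ in $Q_0$. Then $\tau_0=(Q_0,V_0,D_0)$ is a good triple. We call $\tau_0\to\tau$ a \emph{cover}.

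We write $\tau_m=(Q_m,V_m,D_m)$ for the $(m+1)$-fold fibre power of $\tau_0$ over $\tau$, formed componentwise.

\begin{prop}\label{descent}
For every cover, the sequence
\[
0\to H^1(\tau)\to H^1(\tau_0)\xrightarrow{p_1^*-p_2^*}H^1(\tau_1)
\]
is exact.
\end{prop}

\begin{proof}
The map $V_0\to U$ is proper and surjective, hence of cohomological descent \cite[5.3.5]{hodge3}. That is, $\mu_n\cong Rg_{\bullet*}\mu_n$ for its \v{C}ech nerve $g_\bullet:V_\bullet\to U$. Applying $R\Gamma_c(P-D,Rj_*-)$ and using \eqref{push}, we get a spectral sequence
\[
E_1^{m,q}=H^q(\tau_m,\mu_n)\Longrightarrow H^{m+q}(\tau,\mu_n).
\]
It suffices to show that $E_2^{1,0}=E_2^{2,0}=0$.

The surjection $V\times_UV\times_UV\to V_2$ sends $F\times_UF\times_UF$ into $S\times_US\times_US=S$, which lies on the diagonal. So the diagonal meets every connected component of $V_2$. By projection the same holds for $V_1$.

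Now $E_1^{m,0}$ is a subgroup of $H^0(V_m,\mu_n)$. Hence restriction to the diagonal $E_1^{m,0}\to E_1^{0,0}$ is injective for $m\le2$. It is also surjective, as any projection provides a section. Under these identifications all face maps become the identity. The bottom row of the spectral sequence therefore begins
\[
E_1^{0,0}\xrightarrow{\ 0\ }E_1^{1,0}\xrightarrow{\ \sim\ }E_1^{2,0},
\]
which gives the required vanishing.
\end{proof}

\begin{defn}\label{M1}
Choose a cover $\tau_0\to\tau$ and a cover $\rho\to\tau_1$. Applying Proposition \ref{descent} to both, we find
\[
H^1(\tau)=\ker\big(p_1^*-p_2^*:H^1(\tau_0)\to H^1(\rho)\big).
\]
The map is motivic by Proposition \ref{kummer}. We let $M^1(\tau)$ be the model of $H^1(\tau)$ given by \ref{cancel}(a). Thus $H^1(\tau)\to H^1(\tau_0)$ is a motivic injection.
\end{defn}

\begin{thm}\label{functor}
For every morphism of triples $f:\tau'\to\tau$, and all choices in Definition \ref{M1}, the map $f^*:H^1(\tau)\to H^1(\tau')$ is motivic.
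\end{thm}

\begin{proof}
If $f$ lifts to a morphism $\tau'_0\to\tau_0$ of the chosen covers, this follows from Proposition \ref{kummer} by cancelling the injection $H^1(\tau')\to H^1(\tau'_0)$.

In general, let $(Q,F)$ and $(Q',F')$ define the two covers. The map $Q\amalg Q'\to P$ satisfies \ref{covers}(1). With a large enough finite set containing $F\amalg F'$, it defines a further cover $\tau''_0$ of $\tau$. The universal property of the gluing gives morphisms $\tau_0\to\tau_0''$ and $\tau'_0\to\tau_0''$, lifting the identity and $f$.

Let $H''$ be $H^1(\tau)$ with a model coming from $\tau_0''$. By the first case, $\mathrm{id}:H''\to H^1(\tau)$ and $f^*:H''\to H^1(\tau')$ are motivic. The former is bijective, so it has a motivic inverse.
\end{proof}

Taking $f=\mathrm{id}$ shows that $M^1(\tau)$ is independent of the choices. If $P$ is smooth and projective and $U$ is dense, then $\tau$ is a cover of itself, so $M^1(\tau)$ is the explicit model $M(\tau)$.

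\subsection{The 1-motives $M^1(X)$ and $M^1_c(X)$}
Choose a compactification $P$ of each variety $X$, and put
\[
M^1(X)=M^1(P,X,\emptyset),\qquad M^1_c(X)=M^1(P,X,P-X).
\]
These are models of $H^1(X,\Zl(1))$ and $H^1_c(X,\Zl(1))$. Let $f:X'\to X$ be a morphism, assumed proper in the second case. The graph closure gives a triple for $X'$ which maps to the chosen triples of $X'$ and of $X$. The two pullbacks are the identity and $f^*$. Both are motivic by Theorem \ref{functor}, so $f^*$ is motivic for the chosen models. This proves the first half of Theorem \ref{main}.

\section{Construction of $M^{2d-1}(X)$ and $M_c^{2d-1}(X)$}

\begin{pg}\label{omega}
Fix $d\geq1$; for $d=0$ the groups in question vanish. Nilpotents do not affect \'etale cohomology, so we take all varieties to be reduced. For a variety $a:Y\to\operatorname{Spec}k$ of any dimension, put
\[
\omega_Y=Ra^!\Zl(1-d)[-2d].
\]
We use the following standard properties of \'etale homology; see \cite[XVIII]{SGA4} and \cite{laumon}.
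\begin{enumerate}
\item A morphism $f:Y'\to Y$ induces $Rf_!\omega_{Y'}\to\omega_Y$, compatibly with composition and with restriction to open subsets of $Y$. For $i:Z\hookrightarrow Y$ closed with complement $j:U\hookrightarrow Y$, there is a triangle $i_*\omega_Z\to\omega_Y\to Rj_*\omega_U$, compatible with proper pushforward.
\item If $Y$ is smooth of pure dimension $d$, then $\omega_Y=\Zl(1)$. For a finite flat map $g$ between such varieties, the map in (1) is the trace $\tr_g:g_*\Zl(1)\to\Zl(1)$. On stalks it is the sum over the geometric fibre, counted with multiplicities.
\item If $\dim Z<d$, then $\omega_Z$ lies in degrees $\geq2$, and $H^2(Z,\omega_Z)=C(Z)\otimes\Zl$, where $C(Z)$ is the lattice of $(d-1)$-cycles on $Z$. Proper pushforward corresponds to pushforward of cycles.
\item The complexes $R\Gamma_c(Y,\omega_Y)$ and $R\Gamma(Y,\omega_Y)$ are obtained by applying $R\Hom(-,\Zl(1))$ to $R\Gamma(Y,\Zl(d))[2d]$ and $R\Gamma_c(Y,\Zl(d))[2d]$ respectively. Pushforward is the transpose of pullback.
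\end{enumerate}
We give $C(Z)\otimes\Zl$ the model $[C(Z)\to0]$.

Let $X$ be a variety of dimension at most $d$, with a compactification $P$. Call an open subset $U\subset X$ \emph{admissible} if it is smooth of pure dimension $d$ (possibly empty) and $Z=X-U$ has dimension less than $d$. As $k$ is perfect, the locus where $X$ is smooth of dimension $d$ is admissible.
\end{pg}

Two maps other than pullbacks must be shown to be motivic: the residue and the trace.

\begin{lem}\label{residue}
For admissible $U$, the boundary map
\[
\partial:H^1(P,U,\emptyset)=H^1(U,\omega_U)\to H^2(Z,\omega_Z)=C(Z)\otimes\Zl
\]
is motivic.
\end{lem}

\begin{proof}
Suppose first that $P$ is smooth and projective of pure dimension $d$. Up to a universal sign, $\partial$ sends the Kummer class of $(\mathscr L,\alpha)$ to the divisor of $\alpha$ on $X$, taken modulo $n$ \cite[Cycle, 2.1.3 and 2.3.6]{SGA4h}. By the definition of \eqref{kum}, $\pm\partial$ is therefore induced by the morphism $M(P,U,\emptyset)\to[C(Z)\to0]$ given by $A\mapsto A|_X$.

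In general, let $\pi:Q\to P$ be a disjoint union of smooth projective alterations of the $d$-dimensional irreducible components of $P$. By repeating some of them, we arrange that $\pi$ has the same degree $N>0$ over all these components. Let $\partial'$ be the boundary map for $\pi^{-1}(U)\subset\pi^{-1}(X)\subset Q$. The composite
\[
\Zl(1)_U\to R\pi_*\Zl(1)_{\pi^{-1}(U)}\to\Zl(1)_U
\]
is an endomorphism of a lisse sheaf. It equals $N$ on the dense open set over which $\pi$ is finite and flat, hence everywhere. Consequently
\[
N\partial=\partial\,\pi_*\pi^*=\pi_*\,\partial'\,\pi^* .
\]
On the right, $\pi^*$ is motivic by Theorem \ref{functor}, $\partial'$ is motivic by the first case, and $\pi_*$ comes from a map of lattices. Cancelling multiplication by $N$ shows that $\partial$ is motivic.
\end{proof}

\begin{lem}\label{trace}
Let $f:\tau'\to\tau$ be a morphism of triples with $D'=f^{-1}(D)$. Suppose that $U$ and $U'$ are smooth and that $g:U'\to U$ is finite and flat. Then the map $H^1(\tau')\to H^1(\tau)$ induced by $\tr_g$ through \eqref{push} is motivic.
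\end{lem}

\begin{proof}
If the $U_i$ are the connected components of $U$ over $k$, then $H^1(\tau)\to\bigoplus H^1(P,U_i,D)$ is a motivic bijection. The trace commutes with restriction to $U_i$, so we may assume that $U$ is integral.

Choose a finite normal extension $K$ of $k(U)$ into which the function fields of all components of $U'$ embed. Let $h:V\to U$ be the normalization of $U$ in $K$. Since $V$ is normal and $g$ is finite, the $U$-morphisms $s:V\to U'$ correspond bijectively to the points of the geometric generic fibre of $g$. Let $e_s$ be the multiplicity of the point $s$ in that fibre. Then
\begin{equation}\label{conj}
h^*\circ\tr_g=\sum_se_s\,s^*\qquad\text{as maps }g_*\Zl\to h_*\Zl .
\end{equation}
Indeed, by adjunction both sides are maps to the constant sheaf on the integral scheme $V$. Such maps are determined on the geometric generic stalk, where \eqref{conj} is the description of $\tr_g$ in \ref{omega}(2).

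By taking graph closures, choose a compactification $Q$ of $V$ on which $h$ and all the $s$ extend to maps to $P$ and $P'$. Let $D_Q$ be the preimage of $D$, and let $\rho=(Q,V,D_Q)$. Applying $H^1_c(P-D,Rj_*(-)(1))$ to \eqref{conj} gives the same identity between maps $H^1(\tau')\to H^1(\rho)$. So $h^*\circ\tr_g$ and $h^*$ are motivic by Theorem \ref{functor}.

By cancellation it remains to see that $h^*:H^1(\tau)\to H^1(\rho)$ is injective. As $U$ is normal, $\Gamma=\operatorname{Aut}(K/k(U))$ acts transitively on the geometric fibres of $h$. Summation over $\Gamma$ thus defines a map $h_*\Zl\to(h_*\Zl)^\Gamma=\Zl$ whose composite with $h^*$ is $|\Gamma|$. Since $H^1(\tau)$ has a model, it is torsion-free, and injectivity follows.
\end{proof}

\subsection{Definition and $\ell$-adic realization}\label{defB}
We treat the two 1-motives together, with the following notation:
\[
\begin{array}{llll}
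\text{ordinary case:}&H^i_*=H^i,&B(X)=H^1_c(X,\omega_X),&D=P-X;\\[2pt]
\text{compact case:}&H^i_*=H^i_c,&B(X)=H^1(X,\omega_X),&D=\emptyset.
\end{array}
\]
For any open $j:U\hookrightarrow X$ which is smooth of pure dimension $d$, the map $\omega_X\to Rj_*\Zl(1)$ induces
\[
r_U:B(X)\to H^1(P,U,D).
\]
If $U$ is admissible, then the sequence
\begin{equation}\label{B}
0\to B(X)\xrightarrow{r_U}H^1(P,U,D)\to C(Z)\otimes\Zl
\end{equation}
is exact, where the last arrow is pullback to $(P,U,\emptyset)$ followed by $\partial$. In the compact case this is the localization sequence, since $\omega_Z$ lies in degrees $\geq2$. In the ordinary case the localization sequence ends with $H^2_c(Z,\omega_Z)$ instead. But that group consists of the properly supported sections of the sheaf $\mathscr H^2(\omega_Z)$, so it injects into $H^2(Z,\omega_Z)$.

The last arrow of \eqref{B} is motivic by Theorem \ref{functor} and Lemma \ref{residue}. So $B(X)$ has a model $N(X)$ for which $r_U$ is motivic. We define
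\[
M^{2d-1}_*(X)=N(X)^\vee .
\]
Property \ref{omega}(4) gives an exact sequence
\begin{multline*}
0\to\Ext^1\big(H^{2d}_*(X,\Zl(d)),\Zl(1)\big)\to B(X)\\
\to\Hom\big(H^{2d-1}_*(X,\Zl(d)),\Zl(1)\big)\to0 .
\end{multline*}
The first term is finite and $B(X)$ is torsion-free, so the first term vanishes. Dualizing, we obtain
\begin{equation}\label{real}
T_\ell M^{2d-1}_*(X)\cong H^{2d-1}_*(X,\Zl(d))/\mathrm{torsion}.
\end{equation}

\begin{pg}\label{choices}
The model of $B(X)$ does not depend on $(P,U)$. Two choices are dominated by a third, formed from the graph closure and the intersection of the two admissible sets. By Theorem \ref{functor} and cancellation, the identity of $B(X)$ is motivic from either model to the third, and so is its inverse.

It follows that $r_U$ is motivic for every $P$ and every open $U$ which is smooth of pure dimension $d$. Indeed, $U$ lies in an admissible set $U_1$, and $r_U$ is $r_{U_1}$ followed by a pullback.
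\end{pg}

\subsection{Functoriality}
Let $f:X'\to X$ be a morphism of varieties of dimension at most $d$, assumed proper in the compact case. By \ref{omega}(1) it induces $f_*:B(X')\to B(X)$. By \ref{omega}(4), the transpose of $f_*$ under \eqref{real} is $f^*$. The second half of Theorem \ref{main} therefore follows, by Cartier duality, from the next proposition.

\begin{prop}
The map $f_*:B(X')\to B(X)$ is motivic.
\end{prop}

\begin{proof}
By \ref{choices} we may use compactifications for which $f$ extends to $\overline f:P'\to P$. Then $f$ is the dense open immersion $X'\subset\overline f^{-1}(X)$ followed by a proper map. We treat the two factors separately. The first is the identity in the compact case.

\emph{Dense open immersions, in the ordinary case.} Take $P'=P$, and let $U$ be admissible in $X'$. It is then admissible in $X$. The composite $r_U\circ f_*$ equals
\[
B(X')\xrightarrow{r_U}H^1(P,U,P-X')\to H^1(P,U,P-X),
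\]
where the second arrow is extension by zero. That arrow is the pullback along the morphism of triples given by the identity of $P$. Hence $r_U\circ f_*$ is motivic, and so is $f_*$ by cancellation.

\emph{Proper maps.} Here $D'=\overline f^{-1}(D)$. Let $E\subset X'$ be the closed set of points at which $X'$ is not smooth of dimension $d$, or $f$ is not quasi-finite. A point of $X'$ above the generic point of a $d$-dimensional component of $X$ has transcendence degree $d$. It is thus the generic point of a $d$-dimensional component of $X'$, and lies outside $E$. So the closed set $f(E)$ has dimension less than $d$.

Choose an admissible $U\subset X$ disjoint from $f(E)$, and put $U'=f^{-1}(U)$. Then $g:U'\to U$ is a finite map between smooth varieties of pure dimension $d$, and so it is flat. By \ref{omega}(1) and (2), the square
\[
\begin{CD}
B(X') @>{r_{U'}}>> H^1(P',U',D')\\
@V{f_*}VV @VV{\tr_g}V\\
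B(X) @>{r_U}>> H^1(P,U,D)
\end{CD}
\]
commutes. The horizontal maps are motivic by \ref{choices}, and the right-hand map is motivic by Lemma \ref{trace}. As $r_U$ is injective, cancellation shows that $f_*$ is motivic.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
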